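\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}

\title{P\'olya sequences, Vandermonde determinants and spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitkovski and Poltoratski proved that a separated real sequence is a P\'olya sequence if and only if it supports a measure with a spectral gap, and if and only if its interior Beurling--Malliavin density is positive. We give an elementary proof of their theorem that uses neither the Beurling--Malliavin theorems nor de Branges spaces. The main step is Hadamard's inequality for a Vandermonde determinant. The same argument gives the exact size of the gap.
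\end{abstract}

\maketitle

\section{Introduction and background}

\subsection{Introduction}
An entire function $F$ is of zero exponential type if $\log^+|F(z)|=o(|z|)$ as $z\to\infty$. A real sequence is \emph{separated} if the distances between its points are bounded away from zero. Such a sequence is a \emph{P\'olya sequence} if the constants are the only functions of zero type that stay bounded on it.

The first example, $\Z$, is due to Valiron \cite{Val}. Levinson \cite{Lev} and de Branges \cite{dBr1} studied how far the integers can be moved without losing this property. The complete description was found by Mitkovski and Poltoratski \cite{MiP}: P\'olya sequences are those of positive interior Beurling--Malliavin density. They also characterized these sequences through spectral gaps and through Toeplitz kernels; see Theorem A below.

The proof in \cite{MiP} depends on two deep theories. One consists of the Beurling--Malliavin theorems \cite{BM1,BM2}, including the multiplier theorem, in the Toeplitz form of \cite{MaP}. The other is the structure theory of de Branges spaces \cite{dBr}. Baranov, Belov and Ulanovskii \cite{BBU} later gave a short derivation of the part concerning gaps from the Beurling--Malliavin formula for the radius of completeness. They point out that for separated sequences the two results are equivalent, so the difficulty remains in the quoted formula. We know of no earlier proof that avoids Beurling--Malliavin theory.

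In this paper we prove the theorem directly. The Vandermonde determinant of $L$ points on the unit circle is at most $L^{L/2}$. If it is not much smaller, then a polynomial of degree at most $(1-\e)L$ that is bounded at these points has a small logarithmic integral (Lemma \ref{det}). A cut-off transfers this fact to entire functions, and a sum over scales turns it into a uniform estimate (Theorem C). This replaces the multiplier theorem. In place of de Branges spaces we use a limit of polynomials of least degree. Everything we quote is textbook material, and Clark's theorem is needed only to translate gaps into Toeplitz kernels.

Several ingredients have predecessors. The closest relatives of Theorem C are the estimates of Koosis \cite[Chapter VIII.B]{Koo} and Pedersen \cite{Ped} for functions with small logarithmic sums, which are proved by other methods. Koosis \cite{Koo2} showed that polynomial estimates can yield the multiplier theorem. Vandermonde determinants and Hadamard's inequality appear together with logarithmic integrals in Mahler's bound for discriminants \cite{Mah}. The logarithm of such a determinant is an energy, and energy is central to Poltoratski's general gap theorem \cite{Pol}. Condition \eqref{disp} is of the kind used by Redheffer \cite{Red}, and our use of Jensen's formula follows the easy half of Beurling--Malliavin theory. The passage to the powers $F^n$ is taken from \cite{dBr1}. Writing $F$ as a quotient of two Cauchy transforms, and using Clark's formula to reach Toeplitz kernels, are steps of \cite{MiP}.

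\subsection{Background}
We write $z=x+iy$ and $S(z)=e^{iz}$, and $H^2$ is the Hardy space of the upper half-plane $\C_+$. The facts in the next paragraph and Theorem I can be found in \cite[Chapter 1]{dBr} and \cite{Lv}.

An analytic function $\Phi\not\equiv0$ in $\C_+$ is of \emph{bounded type} if it is a quotient of bounded analytic functions. In that case $\log|\Phi|\in L^1(dx/(1+x^2))$, and the \emph{mean type} $\limsup_{y\to+\infty}y^{-1}\log|\Phi(iy)|$ is finite. Mean types add under multiplication. Functions with positive real part are of bounded type and have mean type zero. For $c>0$, a non-zero function in $H^2$ has mean type at most $-c$ exactly when it lies in $S^cH^2$. The same terms are used in the lower half-plane.

\begin{thmI}[Krein]
An entire function $F\not\equiv0$ is of bounded type in both half-planes if and only if it is of exponential type and $\log^+|F|\in L^1(dx/(1+x^2))$. Its exponential type is then the larger of its two mean types. If both are at most $a$, then for $y\ne0$
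\begin{equation}\label{poisson}
\log|F(z)|\le a|y|+\int P_z(t)\log^+|F(t)|\,dt,\qquad P_z(t)=\frac{|y|}{\pi|t-z|^2}.
\end{equation}
\end{thmI}

For a finite complex measure $\mu$ on $\R$, with total variation $\|\mu\|$, put
$$\hat\mu(s)=\int e^{ist}\,d\mu(t),\qquad K\mu(z)=\int\frac{d\mu(t)}{t-z}.$$
We say that $\mu$ has a \emph{spectral gap} if $\hat\mu$ vanishes on an interval of positive length. Multiplying $\mu$ by an exponential moves the gap to any desired place. In each half-plane $K\mu$ is a linear combination of functions with positive real part. Unless it vanishes identically there, it is therefore of bounded type, and its mean type is non-positive. By Fubini's theorem,
$$K\mu(z)=\pm i\int_0^\infty\hat\mu(\mp s)e^{\pm isz}\,ds\qquad(\pm y>0).$$
Hence, if $\hat\mu=0$ on $[-a,0]$, then
\begin{equation}\label{decay}
|K\mu(z)|\le\|\mu\|\,e^{-a|y|}/|y|
\end{equation}
for $y>0$, and if $\hat\mu=0$ on $[0,a]$, the same holds for $y<0$. Conversely, \emph{if $K\mu$ has negative mean type in one of the half-planes, then $\mu$ has a spectral gap}. Indeed, in the case of $\C_+$ the function $K\mu(z+i)$ lies in $S^cH^2$ for some $c>0$, so $e^{-s}\hat\mu(-s)=0$ on $[0,c]$ by the Paley--Wiener theorem. The other case is symmetric.

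An inner function $\Th$ in $\C_+$ is called \emph{meromorphic} if it continues meromorphically to $\C$. Its model space is $K_\Th=\{g\in H^2:\bar\Th g\in\overline{H^2}\}$. For $U\in L^\infty(\R)$, the kernel of the Toeplitz operator with symbol $U$ is $N[U]=\{f\in H^2:Uf\in\overline{H^2}\}$. Thus, for $c>0$,
\begin{equation}\label{toep}
N[\bar\Th S^{2c}]\ne0\iff K_\Th\cap S^{2c}H^2\ne0.
\end{equation}

\begin{thmII}[Clark \cite{Cl}; see also \cite{MaP}]
Let $\Th$ be a non-constant meromorphic inner function and $\La=\{\Th=1\}$. Then $\sum_{\la\in\La}(1+\la^2)^{-1}|\Th'(\la)|^{-1}<\infty$, and $K_\Th$ consists of the functions
$$g(z)=(1-\Th(z))\Big(\beta+\sum_{\la\in\La}\frac{c_\la}{\la-z}\Big),\qquad\sum_{\la\in\La}|c_\la|^2|\Th'(\la)|<\infty,$$
where $\beta\in\C$ is arbitrary if $1-\Th\in H^2$ and $\beta=0$ otherwise. Here $c_\la=g(\la)/\Th'(\la)$.
\end{thmII}

\subsection{Beurling--Malliavin densities}
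A family of disjoint bounded intervals $I_n$ is \emph{short} if
$$\sum_n\frac{|I_n|^2}{1+\dist^2(I_n,0)}<\infty,$$
and \emph{long} otherwise. A family with bounded lengths is always short. A discrete set $\Gamma\subset\R$ is \emph{$d$-regular} if, for each $\e>0$, every family of disjoint intervals with $\big|\#(\Gamma\cap I_n)-d|I_n|\big|\ge\e|I_n|$ is short. As in \cite{MiP}, the \emph{interior density} $D_*(X)$ of a closed set $X\subset\R$ is the supremum of those $d$ for which $X$ contains a $d$-regular set.

The following reformulation is standard. We prove it so that nothing about densities has to be quoted.

\begin{lem}\label{dens}
For a closed set $X\subset\R$,
\begin{equation}\label{long}
D_*(X)=\inf\{d>0:\ \#(X\cap I_n)\le d|I_n|\text{ for some long family }\{I_n\}\}.
\end{equation}
If $D_*(X)>1$, then $X$ contains an increasing sequence $\{\gamma_j\}_{j\in\Z}$ with
\begin{equation}\label{disp}
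\sum_j\frac{|\gamma_j-j|}{1+j^2}<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $d_*$ be the infimum in \eqref{long}. The definition of regularity gives $D_*\le d_*$. Both quantities are divided by $t$ when $X$ is replaced by $tX$. So it suffices to assume $d_*>1$ and find in $X$ a $1$-regular sequence satisfying \eqref{disp}.

Put $b_0=0$, and let $b_{n+1}$ be the least integer $b>b_n$ with $\#(X\cap[b_n,b))\ge b-b_n$. It exists, since otherwise the long family $[b_n+A^k,b_n+A^{k+1})$, $k\ge0$, would give $d_*\le A/(A-1)$ for every integer $A\ge2$. Proceeding in the same way to the left of $0$, we partition $\R$ into intervals $I_n=[b_n,b_{n+1})$. If $|I_n|\ge2$, removing the outermost unit interval from $I_n$ leaves an interval with fewer points of $X$ than its length. Since $d_*>1$, these shortened intervals form a short family, and hence so do the $I_n$.

Choose $|I_n|$ points of $X$ in each $I_n$, and number them in increasing order by the integers in $I_n$. We obtain $\Gamma=\{\gamma_j\}$ with $|\gamma_j-j|\le|I_n|$ for $j\in I_n$, which gives \eqref{disp}.

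If an interval $J$ has its endpoints in $I_m$ and $I_n$, then $\big|\#(\Gamma\cap J)-|J|\big|\le|I_m|+|I_n|$. So if the left side is at least $\e|J|$, then $J$ lies in one of the intervals $I_n'$ obtained by dilating $I_n$ about its center by the factor $1+4/\e$. For disjoint intervals $J\subset I_n'$ we have $\sum|J|^2\le|I_n'|^2$. Finally, $\sum|I_n'|^2/(1+\dist^2(I_n',0))$ converges, because $\{I_n\}$ is short and so $|I_n|=o(\dist(I_n,0))$. Thus $\Gamma$ is $1$-regular.
\end{proof}

\section{Results and proofs}

\subsection{Main results}
Theorems A and B and the corollary are due to Mitkovski and Poltoratski \cite{MiP}. Our contribution is their proof.

\begin{thmA}
For a separated real sequence $\La=\{\la_n\}_{n\in\Z}$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\La$ is a P\'olya sequence.
\item[(ii)] Some non-zero finite measure supported on $\La$ has a spectral gap.
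\item[(iii)] $D_*(\La)>0$.
\item[(iv)] $N[\bar\Th S^{2c}]\ne0$ for some $c>0$ and some meromorphic inner function $\Th$ with $\{\Th=1\}=\La$.
\end{itemize}
\end{thmA}

\begin{cor}
A separated sequence $\La$ fails to be a P\'olya sequence if and only if $\#(\La\cap I_n)/|I_n|\to0$ for some long family $\{I_n\}$.
\end{cor}

For a closed set $X$, let $G(X)$ be the supremum of the lengths of the spectral gaps of non-zero finite measures supported on $X$, with $G(X)=0$ if there are none.

\begin{thmB}
\textup{(i)} If $\La$ is separated, then $G(\La)\ge2\pi D_*(\La)$.

\textup{(ii)} If $X$ is closed, then $G(X)\le2\pi D_*(X)$.
\end{thmB}

The hard implications in both theorems come from one estimate. Let $\EE_a$ be the class of entire functions with $\log|f(z)|\le a|y|+o(|z|)$ as $z\to\infty$. In particular, $\EE_0$ is the class of functions of zero type.

\begin{thmC}
Let $\La$ be separated, $D_*(\La)>1$ and $0\le a<\pi$. There is a constant $C=C(\La,a)$ such that
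$$|f(z)|\le Ce^{\pi|z|}\sup_\La|f|\qquad(f\in\EE_a,\ z\in\C).$$
\end{thmC}

This statement is unrelated to Theorem C of \cite{MiP}, which concerns Toeplitz kernels for general closed sets and is not needed here.

\subsection{Technical lemmas}
For distinct points $\zeta_1,\dots,\zeta_L$ on the unit circle, write $V=\prod_{j<k}|\zeta_j-\zeta_k|$ for the modulus of their Vandermonde determinant. The $L$-th roots of unity have $V=L^{L/2}$.

\begin{lem}\label{det}
If $P$ is a polynomial of degree at most $n<L$ and $|P(\zeta_j)|\le M$ for all $j$, then
$$\frac1{2\pi}\int_0^{2\pi}\log^+|P(e^{i\theta})|\,d\theta\le\log(1+M)+\frac1{L-n}\log\frac{L^{L/2}}V.$$
\end{lem}

\begin{proof}
By the Fej\'er--Riesz theorem, $1+|P|^2=|q|^2$ on the circle, where $q$ is a polynomial of degree at most $n$ without zeros in the closed disk. The left side is at most the mean of $\log|q|$ over the circle, which is $\log|q(0)|$. The $L$ polynomials
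$$q,\ \zeta q,\ \dots,\ \zeta^{L-n-1}q,\ \zeta^{L-n},\ \dots,\ \zeta^{L-1}$$
have degrees less than $L$, and their coefficient matrix is triangular with determinant $q(0)^{L-n}$. So the matrix of their values at the points $\zeta_j$ has determinant of modulus $|q(0)|^{L-n}V$. By Hadamard's inequality this is at most $(1+M)^{L-n}L^{L/2}$.
\end{proof}

Next we bound the last logarithm by the total displacement of the points from the roots of unity.

\begin{lem}\label{vand}
Let $0<\delta\le1$, and let $\{x_j\}_{j\in\Z}$ satisfy $x_{j+L}=x_j+L$ and $x_{j+1}-x_j\ge\delta$. For the $L$ points $\zeta_j=e^{2\pi ix_j/L}$,
$$\log\frac{L^{L/2}}V\le C_\delta\sum_{j\bmod L}|x_j-j|.$$
\end{lem}

\begin{proof}
Put $h_j=x_j-j$ and $\phi(t)=\log\sin(\pi t/L)$. All sums in $j$ run over one period. We have
$$2\log\frac{L^{L/2}}V=\sum_{m=1}^{L-1}\Delta_m,\qquad\Delta_m=\sum_j\big(\phi(m)-\phi(x_{j+m}-x_j)\big),$$
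and $\Delta_{L-m}=\Delta_m$. Fix $1\le m\le L/2$, and let $t_j$ be the point of $[-m/4,m/4]$ nearest to $h_j$. We claim that, with $C$ depending only on $\delta$,
\begin{equation}\label{taylor}
\phi(m)-\phi(x_{j+m}-x_j)\le-\phi'(m)(t_{j+m}-t_j)+C\,\frac{t_j^2+t_{j+m}^2}{m^2}.
\end{equation}
If $t_j=h_j$ and $t_{j+m}=h_{j+m}$, this is Taylor's formula, since $|\phi''|\le\pi^2/m^2$ on $[m/2,3m/2]$. Otherwise the last term is at least $C/16$. The first term on the right has modulus at most $1/2$, since $|\phi'(m)|\le1/m$. The left side is at most $\log(\pi/(2\delta))$, since $\delta m\le x_{j+m}-x_j\le L-\delta m$. So \eqref{taylor} holds in this case too, if $C$ is large.

When \eqref{taylor} is summed over $j$, the linear terms cancel. Hence $\Delta_m\le2C\sum_j\min(1,h_j^2/m^2)$. It remains to sum over $m$, using
$$\sum_{m\ge1}\min(1,h^2/m^2)\le\int_0^\infty\min(1,h^2/t^2)\,dt=2|h|.\qedhere$$
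\end{proof}

The last lemma carries these two estimates over to entire functions.

\begin{lem}\label{local}
Let $0\le a<\pi$, and let $\{\gamma_j\}_{j\in\Z}$ satisfy $\gamma_{j+1}-\gamma_j\ge\delta$, where $0<\delta\le1/6$. Put $\tau=(\pi-a)/4$ and $\eta=\tau^2/8$. Suppose that $N\ge1$ is an integer, $f$ is entire, $|f(\gamma_j)|\le1$ for all $j$, and
\begin{equation}\label{growth}
\log|f(z)|\le a|y|+\eta(N+|z|)\qquad(z\in\C).
\end{equation}
Then
$$\int_{-N}^N\log^+|f(x)|\,dx\le CH(N),\qquad H(N):=\sum_{|j|\le3N}(1+|\gamma_j-j|).$$
Here and in the proof, constants $C$ depend only on $a$ and $\delta$.
\end{lem}

\begin{proof}
\emph{Cut-off.} Let $g=fw$, where
$$w(z)=\frac1{\sqrt{\pi N}}\int_{-N}^Ne^{-(z-s)^2/N}\,ds.$$
Then $0<w\le1$ on $\R$ and $w\ge1/4$ on $[-N,N]$. With $u=\dist(x,[-N,N])$ we also have $|w(z)|\le e^{(y^2-u^2)/N}$. For $|y|\le\tau N$,
$$\eta(N+|z|)\le3\eta N+\eta u\le4\eta N+\frac{u^2}{2N},$$
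so that
\begin{equation}\label{strip}
\log|g(z)|\le a|y|+\frac{y^2}N+\frac{\tau^2N}2-\frac{u^2}{2N}\qquad(|y|\le\tau N).
\end{equation}
If $|x|\ge2N$, then $u\ge N$ and $u\ge|x|/2$. Since $\tau^2<2/3$, it follows that
\begin{equation}\label{tail}
|g(x)|\le e^{-|x|/12}\qquad(x\in\R,\ |x|\ge2N).
\end{equation}

\emph{Passing to a polynomial.} Let $L=6N$ and $b=a+2\tau<\pi$. By \eqref{tail}, the periodic function $\sum_kg(x+kL)$ differs from $g$ by at most $C$ on $[-3N,3N]$. Its Fourier coefficients are
$$c_\xi=\frac1L\int_\R g(x)e^{-i\xi x}\,dx,\qquad\xi\in\frac{2\pi}L\Z.$$
Move the path of integration to $y=-\tau N$ if $\xi>0$, and to $y=\tau N$ if $\xi<0$. By \eqref{strip} and the bound $\int e^{-u^2/(2N)}dx\le L$, we get $|c_\xi|\le e^{-\tau N(|\xi|-b)}$. Since $N\xi\in\frac\pi3\Z$, this gives $\sum_{|\xi|>b}|c_\xi|\le C$. Thus $p(x)=\sum_{|\xi|\le b}c_\xi e^{i\xi x}$ satisfies
\begin{equation}\label{approx}
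|p-g|\le C\quad\text{on }[-3N,3N].
\end{equation}
Moreover, $|p(x)|=|P(e^{2\pi ix/L})|$ for a polynomial $P$ of degree at most $bL/\pi$.

\emph{The nodes.} We use the points $\gamma_j$, adjusted near the ends so that they fit into one period. Put $T=3N(1-\delta)$. For $-3N\le j<3N$, define $x_j$ by letting $x_j-\delta j$ be the point of $[-T,T]$ nearest to $\gamma_j-\delta j$. Then $x_j-\delta j$ is non-decreasing in $j$, and $-3N\le x_j\le3N-\delta$. So the extension $x_{j+L}=x_j+L$ satisfies the hypotheses of Lemma \ref{vand}.

For $-3N\le j<3N$ we have $|x_j-j|\le|\gamma_j-j|$, because $j-\delta j\in[-T,T]$. Also, either $x_j=\gamma_j$ or $|x_j|\ge T-3N\delta\ge2N$. In both cases $|g(x_j)|\le1$, so $|p(x_j)|\le C$ by \eqref{approx}. Lemmas \ref{det} and \ref{vand}, with $L-n\ge(1-b/\pi)L$, now give
$$\int_{-3N}^{3N}\log^+|p|\,dx\le CL+C\sum_{|j|\le3N}|\gamma_j-j|\le CH(N).$$
Finally, $|f|\le4|g|\le4(|p|+C)$ on $[-N,N]$.
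\end{proof}

\subsection{Main proofs}
We begin with Theorem C and end with Theorem A.

\begin{proof}[Proof of Theorem C]
Choose $\{\gamma_j\}\subset\La$ as in Lemma \ref{dens}, and take $\eta$ and $H$ from Lemma \ref{local}. Interchanging the sums and using \eqref{disp}, we see that
\begin{equation}\label{sum}
\sum_{N\ge1}\frac{H(N)}{N^3}\le C\sum_j\frac{1+|\gamma_j-j|}{1+j^2}<\infty.
\end{equation}
Let $f\in\EE_a$, $f\not\equiv0$, and $|f|\le1$ on $\La$. The number
$$R=\frac1\eta\sup_{z\in\C}\big(\log|f(z)|-a|y|-\eta|z|\big)$$
is finite. Since $a+\eta<\pi$, it suffices to bound $R$ from above independently of $f$. We may assume $R\ge1$.

Condition \eqref{growth} holds for every $N\ge R$. Since $(R^2+t^2)^{-1}\le8\sum_{N\ge\max(R,|t|)}N^{-3}$, Lemma \ref{local} gives
\begin{equation}\label{Q}
Q:=\int\frac{\log^+|f(t)|}{R^2+t^2}\,dt\le8\sum_{N\ge R}\frac1{N^3}\int_{-N}^N\log^+|f|\,dt\le C\sum_{N\ge R}\frac{H(N)}{N^3}.
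\end{equation}
In particular $Q<\infty$, so \eqref{poisson} applies to $f$.

Put $\kappa=\eta/(4\pi)$. Fix $z$, put $T=R+|z|$, and consider the area mean of $P_\zeta(t)$ over the disk $|\zeta-z|<\kappa T$. It is at most $1/(\kappa T)$, because $P_\zeta(t)$ has integral $1$ along each horizontal line off $\R$. For $|t|>4T$ it is at most $3T/t^2$, because $|\zeta|\le2T$. So for all $t$ it is at most $17T/(\kappa(R^2+t^2))$. Averaging \eqref{poisson} over this disk and using the subharmonicity of $\log|f|$, we obtain
$$\log|f(z)|\le a|y|+\Big(\frac\eta4+\frac{17Q}\kappa\Big)(R+|z|)\qquad(z\in\C).$$
If $17Q/\kappa\le\eta/4$, the definition of $R$ would give $R\le R/2$, which is false. Hence $Q>\kappa\eta/68$. By \eqref{Q}, the tail $N\ge R$ of the convergent series \eqref{sum} exceeds a positive constant independent of $f$. This bounds $R$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) After a dilation, it suffices to show that $D_*(\La)>1$ implies $G(\La)\ge2a$ for each $0<a<\pi$. Fix $\la_0\in\La$ and put $\La'=\La\setminus\{\la_0\}$. By \eqref{long}, $D_*(\La')>1$. The functions $f=\hat\varphi$ with $\varphi\in C_c^\infty(-a,a)$ belong to $\EE_a$ and tend to zero along $\R$. By Theorem C they satisfy $|f(\la_0)|\le C\sup_{\La'}|f|$. The Hahn--Banach theorem in $c_0(\La')$ gives a finite measure $\nu$ on $\La'$ with $f(\la_0)=\int f\,d\nu$ for all such $f$. Then $\mu=\delta_{\la_0}-\nu$ is non-zero and $\hat\mu=0$ on $(-a,a)$.

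(ii) Let $\mu$ be supported on $X$, with $0<\|\mu\|\le1/2$ and $\hat\mu=0$ on $[-a,a]$. Let $0<d<a/\pi$, and let $I_n$ be disjoint intervals with $\#(X\cap I_n)\le d|I_n|$. By \eqref{long}, it suffices to show that they form a short family. Choose $\e>0$ with $(1-2\e)a/\pi>d$. We may discard the intervals of length less than $1/\e$.

Let $I$ be one of the remaining intervals, and put $r=\e|I|\ge1$. The function $K\mu$ continues meromorphically across the interior of $I$, with at most simple poles at the points of $X\cap I$. In particular it does not vanish identically in either half-plane. Let $I'$ be the open interval concentric with $I$ of length $|I|-2r$. For $x\in I'\setminus X$, Jensen's formula in the disk $|z-x|\le r$ and \eqref{decay} give
$$\log|K\mu(x)|\le-\frac{2ar}\pi+\sum_{\la\in X\cap I}\log^+\frac r{|x-\la|}.$$
Each term of the sum has integral $2r$ over $\R$. Therefore
$$\int_{I'}\log|K\mu|\,dx\le-2\e\Big((1-2\e)\frac a\pi-d\Big)|I|^2.$$
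Since $\log|K\mu|\in L^1(dx/(1+x^2))$, it follows that
$$\sum_n\frac{|I_n|^2}{1+(\dist(I_n,0)+|I_n|)^2}<\infty.$$
Convergence forces $|I_n|\le\dist(I_n,0)$ for all but finitely many $n$. So the family is short.
\end{proof}

\begin{proof}[Proof of Theorem A]
(ii)$\Rightarrow$(iii) follows from Theorem B(ii).

\smallskip
(iii)$\Rightarrow$(i). After a dilation, $D_*(\La)>1$. Let $F$ be of zero type with $|F|\le1$ on $\La$. Theorem C, with $a=0$, applies to every power of $F$ and gives $|F(z)|^n\le Ce^{\pi|z|}$. Letting $n\to\infty$, we get $|F|\le1$ in $\C$. So $F$ is constant.

\smallskip
(i)$\Rightarrow$(ii). Let $\La_N=\{\la_n:1\le|n|\le N\}$. Choose a polynomial $F_N$ of least degree such that $F_N(\la_0)=2$ and $|F_N|\le1$ on $\La_N$. By minimality, every polynomial $q$ of lower degree satisfies $|q(\la_0)|\le2\max_{\La_N}|q|$. By the Hahn--Banach theorem, all such $q$ are annihilated by a measure $\mu_N=\delta_{\la_0}-\nu_N$, where $\nu_N$ is supported on $\La_N$ and $\|\nu_N\|\le2$. Taking $q(t)=(F_N(t)-F_N(z))/(t-z)$, we find
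$$F_N\cdot K\mu_N=K(F_N\mu_N).$$

The measures $\mu_N$ and $F_N\mu_N$ have total variation at most $4$. Along a subsequence they converge, atom by atom, to finite measures $\mu$ and $\nu$ on $\La$, and $\mu(\{\la_0\})=1$. Their Cauchy transforms converge locally uniformly in $\C\setminus\La$. Hence $F_N\to K\nu/K\mu$ locally uniformly outside the discrete set formed by $\La$ and the zeros of $K\mu$. By the maximum principle, $F_N$ converges locally uniformly in all of $\C$, to an entire function $F=K\nu/K\mu$.

We have $F(\la_0)=2$ and $|F|\le1$ on the rest of $\La$. By (i), $F$ is not of zero type. But $F$ is of bounded type in both half-planes, so by Theorem I its mean type in one of them is positive. There $K\mu=K\nu/F$ has negative mean type, and thus $\mu$ has a spectral gap.

\smallskip
(ii)$\Rightarrow$(iv). Let $\mu=\sum c_\la\delta_\la\ne0$ be finite, with $\hat\mu=0$ on $[-2c,0]$. Let $\sigma$ be the finite measure on $\La$ with masses $\sigma_\la=|c_\la|+(1+\la^2)^{-1}$. Then
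$$\Th=\frac{K\sigma-i}{K\sigma+i}$$
is a meromorphic inner function with $\{\Th=1\}=\La$ and $|\Th'(\la)|=2/\sigma_\la$. Since $\sum|c_\la|^2|\Th'(\la)|\le2\|\mu\|$, Theorem II shows that the non-zero function $(1-\Th)K\mu$ lies in $K_\Th$. By \eqref{decay} it also lies in $S^{2c}H^2$. Now apply \eqref{toep}.

\smallskip
(iv)$\Rightarrow$(ii). By \eqref{toep} there is a non-zero $g\in K_\Th\cap S^{2c}H^2$. Put $h=g\,(1-S^{-c})/z$. The function $(S^c-1)/z$ is bounded in the upper half-plane, so $h\in S^cH^2$. The function $(1-S^{-c})/z$ is bounded in the lower half-plane, so $\bar\Th h\in\overline{H^2}$. Thus $h\in K_\Th$. Theorem II for $g$ and the Cauchy--Schwarz inequality give
$$\sum_{\la\in\La}\frac{|h(\la)|}{|\Th'(\la)|}\le C\sum_{\la\in\La}\frac{|g(\la)|}{(1+|\la|)|\Th'(\la)|}<\infty.$$
Hence Theorem II for $h$ reads $h/(1-\Th)=\beta+K\mu$, with a finite measure $\mu$ on $\La$. Since $1-\Th$ has positive real part in $\C_+$, the left side has mean type at most $-c$. It follows that $\beta=0$, that $\mu\ne0$, and that $\mu$ has a spectral gap.
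\end{proof}

\begin{proof}[Proof of the Corollary]
If such a family exists, then $D_*(\La)=0$ by \eqref{long}. Conversely, let $D_*(\La)=0$. For $k=1,2,\dots$ take a long family with $\#(\La\cap I)\le|I|/k$. It stays long after we remove the intervals that meet a given bounded interval, since their total length is finite. So we can select finitely many of its members that are disjoint from all earlier selections and contribute at least $1$ to the series defining long families. The selected intervals form the required family. Theorem A completes the proof.
\end{proof}

\end{document}
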